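\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{esint}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HC}{\mathcal{H}^{\beta}_{\infty}}

\begin{document}

\title[A counting proof of a John-Nirenberg type inequality]
{A counting proof of the improved\\ John-Nirenberg inequality\\ in critical Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez and Spector proved that the Riesz potential of a function $f$ in the unit ball of the Lorentz space $L^{N/\alpha,q}(\Omega)$ satisfies
\[\HC(\{x\in\Omega:|I_\alpha f(x)|>t\})\leq Ce^{-ct^{q'}}\]
whenever $\alpha\in(0,N)$, $\beta\in(0,N]$ and $q\in(1,\infty]$. We give a short proof that starts from the definitions. It consists of a count of disjoint balls of equal size and one application of H\"older's inequality on an interval. A few more lines give the best value of $c$.
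\end{abstract}

\maketitle

\section{Introduction}

In 1961, F. John and L. Nirenberg \cite{JN} showed that the level sets of a function of bounded mean oscillation decay exponentially in measure. A basic example of such a function is the Riesz potential
\[
I_\alpha f(x):=\frac{1}{\gamma(\alpha)}\int_{\R^N}\frac{f(y)}{|x-y|^{N-\alpha}}\,dy,
\qquad
\gamma(\alpha):=\frac{\pi^{N/2}2^\alpha\Gamma(\alpha/2)}{\Gamma((N-\alpha)/2)},
\]
of a compactly supported $f\in L^{N/\alpha}$, and for this example more is true in two respects. First, the decay is faster. This goes back to V. Yudovich \cite{Y} and N. Trudinger \cite{T}, while H. Brezis and S. Wainger \cite{BW} found that on the Lorentz scale $L^{N/\alpha,q}$ the rate is governed by $q'=q/(q-1)$. Second, the level sets are small in every positive dimension, as one sees from the trace estimates of D. Adams \cite{A73}.

\'A. Mart\'inez and D. Spector \cite{MS} expressed both facts in one inequality for the Hausdorff content
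\[
\HC(E):=\inf\Big\{\sum_i\omega_\beta r_i^\beta:E\subset\bigcup_iB(x_i,r_i)\Big\},
\qquad
\omega_\beta:=\frac{\pi^{\beta/2}}{\Gamma(\beta/2+1)}.
\]
The purpose of this note is to give a simpler proof of their main result, \cite[Theorem 1.5]{MS}, which is the following

\begin{theorem}[Mart\'inez--Spector]\label{main}
Let $\alpha\in(0,N)$, $\beta\in(0,N]$ and $q\in(1,\infty]$, and let $\Omega\subset\R^N$ be open with $\HC(\Omega)<\infty$. There are $c,C>0$, depending only on $\alpha,N,\beta,q$ and $\Omega$, such that
\begin{equation}\label{decay}
\HC(\{x\in\Omega:|I_\alpha f(x)|>t\})\leq Ce^{-ct^{q'}}
\end{equation}
for every $t>0$ and every $f$ that vanishes outside $\Omega$ and has $\|f\|_{L^{N/\alpha,q}}\leq1$.
\end{theorem}

The condition $\HC(\Omega)<\infty$ is implicit in \cite{MS}, where this quantity is part of the constant $C$. It is no restriction, since \eqref{decay} is false without it (see Remark \ref{necessary}).

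We know of two earlier routes to Theorem \ref{main}. The one in \cite{MS} is an inequality of Hedberg type \cite{H}, which bounds $I_\alpha f$ by a fractional maximal function and a subcritical Lorentz norm. H\"older's inequality in Lorentz spaces gives the rate at which this norm grows as its exponent tends to $N/\alpha$. A weak-type estimate for the maximal function of a power of $|f|$ then controls the content, and the exponent is chosen in terms of $t$. P. Harjulehto and R. Hurri-Syrj\"anen \cite{HH1,HH2} follow this plan in their extensions.

The other route uses Frostman's lemma to reduce the question to trace inequalities for measures with $\mu(B(x,r))\leq r^\beta$. Sharp inequalities of this kind are due to A. Cianchi \cite{C}, to L. Fontana and C. Morpurgo \cite{FM} and, for Riesz potentials on Lorentz spaces, to P. Roychowdhury and D. Spector \cite{RS}. The last two works rest on a two-measure version \cite[Lemma 2]{FM} of O'Neil's convolution lemma \cite{O}, which in turn rests on a weak-type trace theorem of Adams. There are also a John-Nirenberg inequality \cite{CS} and a good-$\lambda$ inequality \cite{CC} for the content. These give decay of order $e^{-ct}$, which corresponds to $q=\infty$.

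The proof below needs no maximal function, subcritical space, Lorentz-space H\"older inequality, trace theorem or Frostman measure. The potential is an integral over $s$ of the averages of $f$ on balls of volume $s$. Each of these averages is at most $f^{**}(s)$, the function that defines the Lorentz norm, and this is enough for all but the small balls. For those we observe that
\begin{center}
\emph{the bound $f^{**}(s)$ improves to $f^{**}(ns)$ once $n$ balls are discarded.}
\end{center}
We let $n$ grow slowly as $s$ decreases, and the discarded balls form the required cover of the level set.

The same argument gives the best exponential constant. With the Lorentz norm of \cite{MS}, recalled in \eqref{norm}, and with
\begin{equation}\label{K}
p:=\frac N\alpha,\qquad p'=\frac{N}{N-\alpha},\qquad K:=\frac{\omega_N^{1/p'}}{p'\gamma(\alpha)},
\end{equation}
we have

\begin{theorem}\label{sharp}
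In Theorem \ref{main} one can take
\[
c=\frac{\beta}{N}K^{-q'},\qquad C=C_0(\alpha,N,\beta,q)\,\HC(\Omega).
\]
If $\Omega\neq\emptyset$ and $c$ is larger than this value, then \eqref{decay} fails for every $C$.
\end{theorem}

We do not claim this constant as new. After allowing for the factor $p'$ between the two usual normalizations of the Lorentz norm, it is the constant found in \cite{RS} for trace measures on bounded domains. For $q<\infty$ that paper even proves exponential integrability at the critical constant, which we do not address.

As in \cite{MS}, the decay estimate can be integrated in the sense of Choquet, which gives

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, for $0<c'<c$,
\[
\int_\Omega\exp\big(c'|I_\alpha f|^{q'}\big)\,d\HC\leq\HC(\Omega)+\frac{Cc'}{c-c'}.
\]
When $q=p$, this inequality and \eqref{decay} also hold for $\|f\|_{L^p(\Omega)}\leq1$, with $c$ replaced by $c\,(p')^{-p'}$.
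\end{corollary}

In Section \ref{preliminaries} we recall the Lorentz norm. Section \ref{lemmas} contains the counting lemma and the pointwise estimate that it implies. In Section \ref{proofs} we first prove Theorem \ref{main}, and then turn to Theorem \ref{sharp} and Corollary \ref{cor}.

\section{Preliminaries on Lorentz spaces}\label{preliminaries}

Let $f^*$ be the non-increasing rearrangement of $|f|$, and put
\[
f^{**}(s):=\frac1s\int_0^sf^*(u)\,du,\qquad F(s):=s^{1/p}f^{**}(s).
\]
Writing $\|\cdot\|_{q,J}$ for the norm of $L^q(J,ds/s)$, one defines
\begin{equation}\label{norm}
\|f\|_{L^{p,q}}:=\|F\|_{q,(0,\infty)}.
\end{equation}
The function $f^{**}$ is continuous and non-increasing. Since $\int_U|f|\leq\int_0^{|U|}f^*$, it dominates averages:
\begin{equation}\label{average}
\fint_U|f|\,dy\leq f^{**}(|U|)\qquad\text{if }0<|U|<\infty.
\end{equation}
We will also use the bound
\begin{equation}\label{sup}
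F(s)\leq2\|F\|_{q,(0,s)}.
\end{equation}
This is clear for $q=\infty$. For $q<\infty$ it holds because $q^{1/q}\leq2$ and
\[
\|F\|_{q,(0,s)}^q\geq f^{**}(s)^q\int_0^su^{q/p}\,\frac{du}{u}=\frac pq\,F(s)^q.
\]

\section{Auxiliary results}\label{lemmas}

Fix $f\in L^{p,q}(\R^N)$. We index balls by volume: $B_s(x)$ is the open ball with center $x$ and volume $s$, and
\[
A_s(x):=\fint_{B_s(x)}|f|\,dy.
\]
One has $y\in B_s(x)$ exactly when $s>\omega_N|x-y|^N$, and by \eqref{K}
\[
\frac{|x-y|^{\alpha-N}}{\gamma(\alpha)}=K\int_{\omega_N|x-y|^N}^\infty s^{-1/p'}\,\frac{ds}{s}.
\]
Tonelli's theorem therefore gives the familiar formula
\begin{equation}\label{representation}
I_\alpha|f|(x)=K\int_0^\infty s^{1/p}A_s(x)\,\frac{ds}{s}.
\end{equation}

All the geometry in the proof is in the next lemma, which combines \eqref{average} with the standard passage from a maximal packing to a cover.

\begin{lemma}[Counting]\label{count}
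Let $s>0$ and $n\geq1$ be real numbers. The set
\[
S(s,n):=\{x\in\R^N:A_s(x)>f^{**}(ns)\}
\]
is covered by fewer than $n$ balls of radius $2(s/\omega_N)^{1/N}$.
\end{lemma}

\begin{proof}
Suppose that $B_s(x_1),\dots,B_s(x_m)$ are disjoint and have centers in $S(s,n)$. If $U$ is their union, then by \eqref{average}
\[
f^{**}(ns)<\fint_U|f|\,dy\leq f^{**}(ms),
\]
and so $m<n$. Take such a family with $m$ as large as possible. For every $x\in S(s,n)$ the ball $B_s(x)$ meets some $B_s(x_i)$, so the doubles of the balls $B_s(x_i)$ cover $S(s,n)$.
\end{proof}

We now sum over scales. The outcome is a counterpart for the content of the rearrangement inequalities in \cite{O} and \cite[Lemma 2]{FM}. The split into small and large balls is Hedberg's \cite{H}, and the idea of bounding a potential outside a small family of balls goes back to H. Cartan \cite{Ca}.

\begin{lemma}\label{pointwise}
There are constants $C_1,C_2$, depending only on $\alpha,N,\beta$, with the following property. For every $a>0$ there is a set $E_a$ with $\HC(E_a)\leq C_1a^{\beta/N}$ such that
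\[
\frac1K\,I_\alpha|f|(x)\leq C_2\sup_{0<s\leq a}F(s)+\int_a^\infty F(s)\,\frac{ds}{s}
\qquad\text{for all }x\notin E_a.
\]
\end{lemma}

\begin{proof}
For $k=0,1,2,\dots$ let $s_k:=2^{-k}a$ and $n_k:=2^{k\beta/(2N)}$, and put $E_a:=\bigcup_kS(s_k,n_k)$. By Lemma \ref{count},
\[
\HC(E_a)\leq2^\beta\omega_\beta\sum_{k}n_k\Big(\frac{s_k}{\omega_N}\Big)^{\beta/N}
=2^\beta\omega_\beta\Big(\frac{a}{\omega_N}\Big)^{\beta/N}\sum_k\frac1{n_k}=:C_1a^{\beta/N}.
\]
If $x\notin E_a$ and $s_k/2\leq s\leq s_k$, then
\[
s^{1/p}A_s(x)\leq2s_k^{1/p}A_{s_k}(x)\leq2s_k^{1/p}f^{**}(n_ks_k)=2n_k^{-1/p}F(n_ks_k).
\]
Here $n_ks_k\leq a$, and the interval $[s_k/2,s_k]$ has measure $\log2<1$ with respect to $ds/s$. Hence the integral in \eqref{representation} over $(0,a)$ is at most $C_2\sup_{(0,a]}F$, where $C_2:=2\sum_kn_k^{-1/p}<\infty$. On $(a,\infty)$ the integrand is at most $F(s)$, by \eqref{average}.
\end{proof}

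\section{Proofs of the Main Results}\label{proofs}

We estimate the level sets of $I_\alpha|f|$. They contain those of $|I_\alpha f|$, as well as all points where the integral defining $I_\alpha f$ does not converge absolutely. We may assume that $V:=|\Omega|$ is positive. It is finite because the inequality $(\sum r_i^N)^{\beta/N}\leq\sum r_i^\beta$ gives, for every measurable set $U$,
\begin{equation}\label{volume}
\omega_\beta\big(|U|/\omega_N\big)^{\beta/N}\leq\HC(U).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Since $f^*$ vanishes on $(V,\infty)$, we have
\begin{equation}\label{tail}
F(s)=F(V)(V/s)^{1/p'}\qquad\text{for }s\geq V.
\end{equation}
Given $L>0$, apply Lemma \ref{pointwise} with $a=Ve^{-L}$. Use H\"older's inequality on $(a,V)$ and \eqref{tail} on $(V,\infty)$. Outside a set of content at most $C_1V^{\beta/N}e^{-\beta L/N}$, this gives
\begin{equation}\label{key}
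\frac1K\,I_\alpha|f|\leq C_2\sup_{(0,a]}F+L^{1/q'}\|F\|_{q,(a,V)}+p'F(V).
\end{equation}
By hypothesis $\|F\|_{q,(0,\infty)}\leq1$, so $F\leq2$ by \eqref{sup}. The right side of \eqref{key} is thus at most $2(C_2+p')+L^{1/q'}$.

If $t\geq t_0:=4K(C_2+p')$, the choice $L=(t/(2K))^{q'}$ makes this at most $t/K$. Therefore
\[
\HC(\{I_\alpha|f|>t\})\leq C_1V^{\beta/N}e^{-ct^{q'}},\qquad c:=\frac\beta N(2K)^{-q'}.
\]
For $t<t_0$, inequality \eqref{decay} holds as soon as $C\geq e^{ct_0^{q'}}\HC(\Omega)$.
\end{proof}

To obtain the best constant one notes that the three terms in \eqref{key} draw on disjoint parts of the norm, a device familiar from Adams's work \cite{A88}.

\begin{proof}[Proof of Theorem \ref{sharp}]
By \eqref{tail}, $\|F\|_{q,(V,\infty)}$ equals $(p'/q)^{1/q}F(V)$ if $q<\infty$ and $F(V)$ if $q=\infty$. In both cases $F(V)\leq2\|F\|_{q,(V,\infty)}$. With \eqref{sup} and H\"older's inequality for sums of three terms, this bounds the right side of \eqref{key} by
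\[
2C_2\|F\|_{q,(0,a)}+L^{1/q'}\|F\|_{q,(a,V)}+2p'\|F\|_{q,(V,\infty)}\leq(L+D)^{1/q'},
\]
where $D:=(2C_2)^{q'}+(2p')^{q'}$. Take $L=(t/K)^{q'}-D$ if this is positive, and otherwise bound the content of the level set by $\HC(\Omega)$. We obtain \eqref{decay} with
\[
c=\frac\beta NK^{-q'},\qquad C=e^{\beta D/N}\max\{C_1V^{\beta/N},\HC(\Omega)\},
\]
and $C\leq C_0\HC(\Omega)$ by \eqref{volume}.

For optimality we use the usual truncations of $|y|^{-\alpha}$. After a translation, $\overline{B_b(0)}\subset\Omega$ for some $b>0$. Let $a=be^{-L}$ with $L\to\infty$, and put
\[
f(y):=\max\{\omega_N|y|^N,a\}^{-1/p}\chi_{B_b(0)}(y).
\]
Since $f^*(s)\leq s^{-1/p}$, we have $F\leq p'$. Moreover $F(s)=(s/a)^{1/p}$ for $s<a$, and $F(s)\leq p'(b/s)^{1/p'}$ for $s>b$. Hence $\|f\|_{L^{p,q}}\leq(1+o(1))p'L^{1/q}$. If $x\in B_a(0)$ and $y\notin B_{La}(0)$, then $|x-y|\leq(1+L^{-1/N})|y|$, so
\[
I_\alpha f(x)\geq(1+L^{-1/N})^{\alpha-N}\,p'K\int_{La}^b\frac{ds}{s}=(1-o(1))\,p'KL.
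\]
The potential of $f/\|f\|_{L^{p,q}}$ therefore exceeds $(1-o(1))KL^{1/q'}$ on $B_a(0)$. By \eqref{volume}, the content of this ball is at least a fixed multiple of $e^{-\beta L/N}$. Thus \eqref{decay} forces $cK^{q'}\leq\beta/N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By definition the Choquet integral is
\[
\int_0^\infty\HC\big(\{x\in\Omega:\exp(c'|I_\alpha f(x)|^{q'})>\lambda\}\big)\,d\lambda.
\]
The integrand is at most $\HC(\Omega)$ for $\lambda\leq1$, and by \eqref{decay} it is at most $C\lambda^{-c/c'}$ for $\lambda>1$. This proves the first claim. For the second, the classical Hardy inequality $\|f^{**}\|_{L^p(0,\infty)}\leq p'\|f^*\|_{L^p(0,\infty)}$ says that $\|f\|_{L^{p,p}}\leq p'\|f\|_{L^p}$, so Theorem \ref{main} applies to $f/p'$.
\end{proof}

\begin{remark}\label{necessary}
The conclusion of Theorem \ref{main} for an open set $\Omega$ implies $\HC(\Omega)<\infty$. Indeed, let $f$ be a small positive multiple of the characteristic function of a closed ball in $\Omega$. Then $I_\alpha f$ has a positive lower bound on each bounded set, so by \eqref{decay} every bounded subset of $\Omega$ has a cover with $\sum\omega_\beta r_i^\beta<2C$. The radii in such a cover are less than $\rho:=(2C/\omega_\beta)^{1/\beta}$, so each of its balls meets at most two of the sets
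\[
\Omega_j:=\{x\in\Omega:2j\rho\leq|x|<2(j+1)\rho\},\qquad j=0,1,2,\dots
\]
It follows that $\sum_{j\leq J}\HC(\Omega_j)\leq4C$ for every $J$, and countable subadditivity gives $\HC(\Omega)\leq4C$.
\end{remark}

\end{document}
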